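\documentclass{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\msf}{\mathsf}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\whG}{\widehat{\GG}}
\newcommand{\whH}{\widehat{\HH}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Cz}{\mathrm{C}_0}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\vv}{\mathrm{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XX}{\widehat{\mathcal{X}}}
\newcommand{\Nphi}{\mathfrak{N}_{\varphi}}
\newcommand{\Linf}{\LL^{\infty}(\GG)}
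\newcommand{\Linfd}{\LL^{\infty}(\whG)}
\newcommand{\LdG}{\LL^{2}(\GG)}
\newcommand{\LdH}{\LL^{2}(\HH)}
\newcommand{\vtp}{\mathbin{\bar\otimes}}
\newcommand{\btp}{\mathbin{\overline{\boxtimes}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Braided tensor products: a short proof]{A short proof that the braided tensor product is a von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Commer and Krajczok that the braided tensor product $\M\btp\N$ is a von Neumann algebra. The locally compact quantum groups, the bicharacter, the actions and their implementations are arbitrary. We deduce the theorem from one commutation relation and the Podleś condition, and we also prove the Podleś condition directly. Crossed products and the biduality theorem are not used at any stage.
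\end{abstract}

\maketitle

\section{Introduction}

Two algebras with quantum group symmetries can be combined into a twisted tensor product, in which the factors commute only up to a correction prescribed by a bicharacter. Graded tensor products, noncommutative tori and crossed products all arise in this way. For Hopf algebras the twisted multiplication is given by a formula (\cite{Majid}). For operator algebras one represents both factors on a common Hilbert space and takes the closed linear span of their products. One then has to prove that this span is an algebra. For $\mathrm{C}^*$-algebras this was done in \cite{NestVoigt,MRW}, and von Neumann algebras with actions of $\mathbb{R}$ were considered in \cite{Houdayer}.

The general von Neumann algebraic construction is due to De Commer and Krajczok (\cite{DK}, continued in \cite{DKStandard}). Given actions $\HH\curvearrowright\M$, $\GG\curvearrowright\N$ of locally compact quantum groups and a bicharacter $\XX\in\LL^\infty(\whH)\vtp\Linfd$, they define embeddings $\iota_{\M},\iota_{\N}$ and the \emph{braided tensor product} $\M\btp\N$, the $\sigma$-weakly closed span of $\iota_{\M}(\M)\iota_{\N}(\N)$ (Definition \ref{def:btp}). Their main theorem (\cite[Theorem 4.9]{DK}) says that this space is a von Neumann algebra. To prove it, they show independence of implementations, lift one action to the bidual of the universal $\mathrm{C}^*$-algebra and induce from it an action $\whG\curvearrowright\M$. They then treat dual actions, and reach the general case through the biduality theorem (\cite[Theorem 2.6]{Vaes}) and the removal of a cocycle. They also use the Podleś condition (\cite[Proposition 2.9]{KS}), which itself rests on biduality.

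We prove the same statement (Theorem \ref{thm:main}) without these reductions. After conjugation by suitable images of the bicharacter, the algebras $\alpha^{\M}(\M)$ and $\alpha^{\N}(\N)$ give two \emph{commuting} algebras $\wt\M,\wt\N$ on a Hilbert space with two auxiliary legs (Lemma \ref{lem:commute}). By the Podleś condition, multiplying by all operators on the auxiliary legs erases the difference between $\wt\M,\wt\N$ and $\iota_{\M}(\M),\iota_{\N}(\N)$. Hence $\iota_{\M}(\M)\iota_{\N}(\N)$ and $\iota_{\N}(\N)\iota_{\M}(\M)$ have the same closed span, which is the theorem.

This strategy belongs to Meyer, Roy and Woronowicz, who use it for $\mathrm{C}^*$-algebras in the language of Heisenberg and anti-Heisenberg pairs (\cite[Section 3]{MRW}). We observe that it works for $\sigma$-weak closures, and that the commutation relation follows at once from Fell's absorption principle, for any implementations.

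In \cite{MRW} the Podleś condition is an axiom, whereas for von Neumann algebras it is a theorem. We do not quote it, but prove the form we need (Proposition \ref{prop:podles}) from basic properties of the Haar weight and the antipode. The statement is known (\cite{Vaes,KS}, \cite[Lemma 4.11]{DK}), and the first step of our proof is a familiar calculation (cf.~\cite[Lemma 3.3]{Vaes}). Biduality is replaced by Lemma \ref{lem:descent}, whose proof is new as far as we know. It has two classical models: approximating an operator together with its adjoint on a total set of vectors, as in \cite{RvD}, and cutting off by compactly supported elements of the Fourier algebra, as in the theory of group coactions (see \cite{NT}).

Section \ref{sec:prelim} lists the facts about quantum groups which we take from the literature. Section \ref{sec:podles} proves the Podleś condition. Section \ref{sec:btp} proves the theorem, and a reader who accepts Proposition \ref{prop:podles} can go there directly. Section \ref{sec:examples} is not needed for the proof. It illustrates the commutation relation and shows that the theorem implies the difficult half of the Podleś condition.

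For a set $\mc{S}$ of operators, $[\mc{S}]$ is its $\sigma$-weakly closed linear span. Separate continuity of multiplication gives $[[\mc{S}]\mc{T}]=[\mc{S}\mc{T}]=[\mc{S}[\mc{T}]]$. Subscripts in square brackets are leg numbers, $\mc{M}(\cdot)$ denotes the multiplier algebra, and inner products are linear on the right.

\section{Preliminaries}\label{sec:prelim}

\subsection{General preliminaries}
Our conventions are those of \cite{DK,KV}. Let $\GG$ be a locally compact quantum group with comultiplication $\Delta=\Delta_{\GG}$ and dual $\whG$. Its left Haar weight $\varphi$ has GNS map $\Lambda\colon\Nphi\to\LdG$ and modular conjugation $J$. As for any n.s.f.~weight (\cite[Chapters VI--VIII]{Takesaki}),
\begin{equation}\label{eq:J}
cJ\Lambda(a)=JaJ\Lambda(c)\qquad(a,c\in\Nphi).
\end{equation}
The left Kac--Takesaki unitary $\ww\in\Linf\vtp\Linfd$ is defined by
\begin{equation}\label{eq:W}
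((\omega\otimes\id)\ww^*)\Lambda(c)=\Lambda((\omega\otimes\id)\Delta(c))\qquad(\omega\in\LL^1(\GG)=\Linf_*,\ c\in\Nphi),
\end{equation}
and the slices $(\omega\otimes\id)\ww^*$ are $\sigma$-weakly dense in $\Linfd$. With $\vv$ the right Kac--Takesaki unitary, we have
\begin{gather}
\Delta(x)=\ww^*(\I\otimes x)\ww=\vv(x\otimes\I)\vv^*\qquad(x\in\Linf),\label{eq:Delta}\\
(\Delta\otimes\id)\ww=\ww_{[13]}\ww_{[23]},\qquad(\id\otimes\Delta)\vv=\vv_{[12]}\vv_{[13]}.\label{eq:reps}
\end{gather}
In particular the pentagon equation $\ww_{[12]}\ww_{[13]}\ww_{[23]}=\ww_{[23]}\ww_{[12]}$ holds. Three more facts from \cite{KV} are needed, only in Section \ref{sec:podles}.

\begin{itemize}
\item[(F1)] \emph{$\Linf\cap\Linfd'=\CC\I$.} This is the equality $\Linf\cap\Linfd=\CC\I$ of \cite[Section 1]{KV}, conjugated by the modular conjugation of $\whG$.

\item[(F2)] \emph{There is a net $(\omega_i)$ of hermitian functionals in $\LL^1(\GG)$, possibly unbounded, such that $(\omega_i\otimes\id)\ww^*\to\I$ $\sigma$-weakly.} Indeed, the antipode of $\whG$ fixes $\I$ and is the $\sigma$-strong$^*$ closure of the map $(\nu\otimes\id)\ww^*\mapsto(\nu\otimes\id)\ww$ (\cite[Section 1]{KV}). So both slices tend to $\I$ along some net $(\nu_i)$, and we take $\omega_i=\frac12(\nu_i+\ov{\nu_i})$.

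\item[(F3)] \emph{The space $\mc{A}=\Nphi\cap\{(\id\otimes\mu)\ww\mid\mu\in\LL^1(\whG)\}$ is $\sigma$-weakly dense in $\Linf$.} By \cite[Lemma 2.5 and Proposition 2.6]{KV} applied to $\whG$, it even contains a core for $\Lambda$.
\end{itemize}

\subsection{Representations, actions and bicharacters}
A \emph{representation} of $\GG$ on $\msf{H}$ is a unitary $U\in\mc{M}(\Cz(\GG)\otimes\mc{K}(\msf{H}))$ with $(\Delta\otimes\id)U=U_{[13]}U_{[23]}$. By \cite{Kustermans} there is a unitary $\WW\in\mc{M}(\Cz(\GG)\otimes\Cz^u(\whG))$ such that every representation equals $(\id\otimes\phi_U)\WW$ for a unique non-degenerate $*$-homomorphism $\phi_U\colon\Cz^u(\whG)\to\B(\msf{H})$. The slices $(\omega\otimes\id)\WW$, $\omega\in\LL^1(\GG)$, are norm dense in $\Cz^u(\whG)$, and
\begin{equation}\label{eq:univ}
(\id\otimes\Delta^u_{\whG})\WW=\WW_{[13]}\WW_{[12]}.
\end{equation}
By \eqref{eq:reps}, $\vv_{[21]}$ is a representation on $\LdG$. We write $\rho_{\GG}$ for the corresponding $*$-homomorphism.

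An \emph{action} of $\GG$ on a von Neumann algebra $\N\subseteq\B(\msf{H})$ is an injective, normal, unital $*$-homomorphism $\alpha\colon\N\to\Linf\vtp\N$ with $(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$. A representation $U$ on $\msf{H}$ \emph{implements} $\alpha$ if $\alpha(n)=U^*(\I\otimes n)U$ for all $n\in\N$.

Let $\HH$ be a second locally compact quantum group. A \emph{bicharacter} is a unitary $\XX\in\LL^\infty(\whH)\vtp\Linfd$ with
\begin{equation}\label{eq:bichar}
(\Delta_{\whH}\otimes\id)\XX=\XX_{[13]}\XX_{[23]},\qquad(\id\otimes\Delta_{\whG})\XX=\XX_{[13]}\XX_{[12]}.
\end{equation}
It lifts uniquely to a unitary $\XX^u\in\mc{M}(\Cz^u(\whH)\otimes\Cz^u(\whG))$ which satisfies \eqref{eq:bichar} for the universal comultiplications (\cite[Proposition 4.7]{Homomorphisms}). This lift enters the definition of $\M\btp\N$.

\section{The Podleś condition}\label{sec:podles}

The aim of this section is the following density statement.

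\begin{proposition}\label{prop:podles}
Every action $\alpha\colon\GG\curvearrowright\N$ satisfies $[\alpha(\N)(\B(\LdG)\otimes\I)]=\B(\LdG)\vtp\N$.
\end{proposition}

We need one lemma. If $\Linf$ had a normal counit, we would prove it by applying the counit to the first leg. In general we apply the net from (F2), after cutting off by elements of $\mc{A}$.

\begin{lemma}\label{lem:descent}
Let $\msf{H}$ be a Hilbert space, $x\in\Linf\vtp\B(\msf{H})$ and $y\in\B(\LdG\otimes\msf{H})$. If $y_{[23]}$ commutes with $(\Delta\otimes\id)(x)$, then $y$ commutes with $x$.
\end{lemma}

\begin{proof}
Let $d\in\mc{A}$ and $T\in\B(\LdG\otimes\msf{H})$, and write $d^*=(\id\otimes\mu)\ww^*$. By \eqref{eq:reps} and the pentagon equation, $\Delta(d^*)_{[12]}T_{[23]}\ww^*_{[12]}$ is obtained by applying $\mu$ to the fourth leg of
\[
\ww^*_{[24]}T_{[23]}\ww^*_{[14]}\ww^*_{[12]}=\ww^*_{[24]}T_{[23]}\ww_{[24]}\,\ww^*_{[12]}\,\ww^*_{[24]}.
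\]
On the right, only the factor $\ww^*_{[12]}$ involves the first leg. Hence (F2) gives
\begin{equation}\label{eq:counit}
(\omega_i\otimes\id\otimes\id)\bigl(\Delta(d^*)_{[12]}T_{[23]}\ww^*_{[12]}\bigr)\longrightarrow(d^*\otimes\I)T\qquad\sigma\text{-weakly}.
\end{equation}

Now fix $c,d\in\mc{A}$ and put
\[
F_i=(\omega_i\otimes\id\otimes\id)\bigl(\Delta(d^*)_{[12]}\,y_{[23]}\,(\Delta\otimes\id)(x)\,\Delta(c)_{[12]}\bigr).
\]
Let $\mc{D}=\{J\Lambda(a)\otimes h\mid a\in\Nphi,\,h\in\msf{H}\}$. Take $\zeta=J\Lambda(a)\otimes h\in\mc{D}$ and write $a'=JaJ\in\Linf'$. For $\xi\in\LdG$, equations \eqref{eq:J} and \eqref{eq:W} give $\Delta(c)(\xi\otimes J\Lambda(a))=(\I\otimes a')\ww^*(\xi\otimes\Lambda(c))$. Since $a'_{[2]}$ commutes with $(\Delta\otimes\id)(x)=\ww^*_{[12]}x_{[23]}\ww_{[12]}$, we get
\[
(\Delta\otimes\id)(x)\,\Delta(c)_{[12]}(\xi\otimes\zeta)=a'_{[2]}\ww^*_{[12]}\bigl(\xi\otimes x(\Lambda(c)\otimes h)\bigr).
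\]
As $\xi$ is arbitrary, $F_i\zeta$ is the left hand side of \eqref{eq:counit}, with $T=y(a'\otimes\I)$, applied to the fixed vector $x(\Lambda(c)\otimes h)$. Therefore, using \eqref{eq:J} again,
\begin{equation}\label{eq:limit}
F_i\zeta\longrightarrow(d^*\otimes\I)y(a'\otimes\I)x(\Lambda(c)\otimes h)=(d^*\otimes\I)\,yx\,(c\otimes\I)\zeta\qquad\text{weakly}.
\end{equation}

Since $\omega_i$ is hermitian and $y_{[23]}$ commutes with $(\Delta\otimes\id)(x)$, the adjoint $F_i^*$ is given by the same formula as $F_i$, with $(d,y,x,c)$ replaced by $(c,y^*,x^*,d)$. So \eqref{eq:limit} also shows that $F_i^*\eta\to(c^*\otimes\I)y^*x^*(d\otimes\I)\eta$ weakly for $\eta\in\mc{D}$. Passing to the limit in $\la\eta\,|\,F_i\zeta\ra=\la F_i^*\eta\,|\,\zeta\ra$ gives
\[
\la(d\otimes\I)\eta\,|\,(yx-xy)(c\otimes\I)\zeta\ra=0.
\]
By (F3), the set $(\mc{A}\otimes\I)\mc{D}$ is total in $\LdG\otimes\msf{H}$. Thus $xy=yx$.
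\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:podles}]
Let $\N\subseteq\B(\msf{H})$ and $E=[\alpha(\N)(\B(\LdG)\otimes\I)]$.

\smallskip
\emph{Claim 1.} $E=\B(\LdG)\vtp\N_0$ for a von Neumann subalgebra $\N_0\subseteq\N$.

\emph{Proof of Claim 1.} The operators $T\in\B(\LdG)$ with $(T\otimes\I)E\subseteq E$, or equivalently $(T\otimes\I)\alpha(\N)\subseteq E$, form a $\sigma$-weakly closed algebra $\mc{C}$. It contains $\Linf'$. It also contains $\Linfd$. Indeed, for $T=(\omega\otimes\id)\ww^*$ and $n\in\N$, \eqref{eq:Delta} and the action condition give
\[
(T\otimes\I)\alpha(n)=(\omega\otimes\id\otimes\id)\bigl((\id\otimes\alpha)(z)\,\ww^*_{[12]}\bigr),\qquad z=\alpha(n).
\]
The right hand side is a normal function of $z\in\Linf\vtp\N$. It lies in $E$ for simple tensors $z$, and hence for all $z$. By (F1) and the bicommutant theorem, $\mc{C}=\B(\LdG)$.

So $E$ contains $\I$ and is stable under left multiplication by $\alpha(\N)$ and $\B(\LdG)\otimes\I$. It is therefore the von Neumann algebra which they generate. Using matrix units, any von Neumann algebra between $\B(\LdG)\otimes\I$ and $\B(\LdG)\vtp\N$ has the stated form.

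\smallskip
\emph{Claim 2.} $\N_0=\N$.

\emph{Proof of Claim 2.} Take $n\in\N$ and $y\in\alpha(\N_0)'$. Since $\alpha(n)\in E=\B(\LdG)\vtp\N_0$, the operator $(\Delta\otimes\id)\alpha(n)=(\id\otimes\alpha)\alpha(n)$ lies in $\B(\LdG)\vtp\alpha(\N_0)$, and so commutes with $y_{[23]}$. By Lemma \ref{lem:descent}, $\alpha(n)$ commutes with $y$. Thus $\alpha(n)\in\alpha(\N_0)''=\alpha(\N_0)$, and $n\in\N_0$ as $\alpha$ is injective.
\end{proof}

\section{Braided tensor product $\M\btp\N$}\label{sec:btp}

\subsection{General setup}
Fix locally compact quantum groups $\HH,\GG$, a bicharacter $\XX\in\LL^\infty(\whH)\vtp\Linfd$, and actions $\alpha^{\M}\colon\HH\curvearrowright\M$, $\alpha^{\N}\colon\GG\curvearrowright\N$ on von Neumann algebras $\M\subseteq\B(\msf{H}_{\M})$, $\N\subseteq\B(\msf{H}_{\N})$. Let $U^{\M},U^{\N}$ be any representations implementing these actions, with $*$-homomorphisms $\phi_{\M},\phi_{\N}$.

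\begin{definition}[{\cite[Definition 4.1]{DK}}]\label{def:btp}
For $m\in\M$ and $n\in\N$ put
\[
\iota_{\M}(m)=(\phi_{\M}\otimes\phi_{\N})(\XX^u)\,(m\otimes\I)\,(\phi_{\M}\otimes\phi_{\N})(\XX^u)^*,\qquad\iota_{\N}(n)=\I\otimes n.
\]
The \emph{braided tensor product} is the space $\M\btp\N=[\iota_{\M}(\M)\iota_{\N}(\N)]\subseteq\B(\msf{H}_{\M}\otimes\msf{H}_{\N})$.
\end{definition}

\subsection{$\M\btp\N$ is a von Neumann algebra}

\begin{theorem}[{\cite[Theorem 4.9]{DK}}]\label{thm:main}
We have $[\iota_{\M}(\M)\iota_{\N}(\N)]=[\iota_{\N}(\N)\iota_{\M}(\M)]$, and $\M\btp\N$ is a von Neumann algebra.
\end{theorem}

We start with Fell's absorption principle, which holds for $\HH$ as well as for $\GG$.

\begin{lemma}\label{lem:fell}
If $U$ is a representation of $\GG$, then $U^*(\rho_{\GG}(a)\otimes\I)U=(\rho_{\GG}\otimes\phi_U)\Delta^u_{\whG}(a)$ for $a\in\Cz^u(\whG)$.
\end{lemma}

\begin{proof}
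By \eqref{eq:Delta}, $\vv_{[12]}U_{[13]}\vv_{[12]}^*=U_{[13]}U_{[23]}$. Flip the first two legs, rearrange and use \eqref{eq:univ}:
\[
U^*_{[23]}\vv_{[21]}U_{[23]}=U_{[13]}\vv_{[21]}=\bigl(\id\otimes(\rho_{\GG}\otimes\phi_U)\Delta^u_{\whG}\bigr)\WW.
\]
Slicing the first leg gives the claim for the dense set of elements $a=(\omega\otimes\id)\WW$.
\end{proof}

From now on we work on $\LdH\otimes\LdG\otimes\msf{H}_{\M}\otimes\msf{H}_{\N}$, with the unitaries
\[
X_{12}=(\rho_{\HH}\otimes\rho_{\GG})(\XX^u)_{[12]},\qquad
X_{14}=(\rho_{\HH}\otimes\phi_{\N})(\XX^u)_{[14]},\qquad
X_{34}=(\phi_{\M}\otimes\phi_{\N})(\XX^u)_{[34]}.
\]

\begin{lemma}\label{lem:commute}
The algebras $\wt\M=X_{34}\,\alpha^{\M}(\M)_{[13]}\,X_{34}^*$ and $\wt\N=X_{12}\,\alpha^{\N}(\N)_{[24]}\,X_{12}^*$ commute.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:fell} for $U^{\M}$ to the first leg of $\XX^u$, and for $U^{\N}$ to its second leg. By \eqref{eq:bichar},
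\[
U^{\M*}_{[13]}X_{14}U^{\M}_{[13]}=X_{14}X_{34},\qquad
U^{\N*}_{[24]}X_{12}U^{\N}_{[24]}=X_{14}X_{12}.
\]
Let $m\in\M$, $n\in\N$. As $X_{14}$ commutes with $m_{[3]}$, the first equation shows that $X_{14}X_{34}$ commutes with $\alpha^{\M}(m)_{[13]}$. As $X_{12}$ commutes with $n_{[4]}$, the second shows that $X_{14}X_{12}$ commutes with $\alpha^{\N}(n)_{[24]}$. That is,
\[
X_{34}\,\alpha^{\M}(m)_{[13]}\,X_{34}^*=X_{14}^*\,\alpha^{\M}(m)_{[13]}\,X_{14},\qquad
X_{12}\,\alpha^{\N}(n)_{[24]}\,X_{12}^*=X_{14}^*\,\alpha^{\N}(n)_{[24]}\,X_{14}.
\]
The right hand sides commute, since $\alpha^{\M}(m)_{[13]}$ and $\alpha^{\N}(n)_{[24]}$ act on different legs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mc{B}=\B(\LdH\otimes\LdG)_{[12]}$, $P=\iota_{\M}(\M)_{[34]}$ and $Q=\iota_{\N}(\N)_{[34]}$. Proposition \ref{prop:podles}, multiplied on the right by $\mc{B}$, gives
\[
[\alpha^{\M}(\M)_{[13]}\,\mc{B}]=[\M_{[3]}\,\mc{B}],\qquad[\alpha^{\N}(\N)_{[24]}\,\mc{B}]=[\N_{[4]}\,\mc{B}].
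\]
Conjugate the first equality by $X_{34}$ and the second by $X_{12}$. Both unitaries normalise $\mc{B}$, so we get $[\wt\M\mc{B}]=[P\mc{B}]$ and $[\wt\N\mc{B}]=[Q\mc{B}]$. Since $\mc{B}$ commutes with $P$ and $Q$, Lemma \ref{lem:commute} now gives
\[
[PQ\mc{B}]=[\wt\M Q\mc{B}]=[\wt\M\wt\N\mc{B}]=[\wt\N\wt\M\mc{B}]=[\wt\N P\mc{B}]=[QP\mc{B}].
\]
Applying a normal state to legs $1,2$, we obtain $[\iota_{\M}(\M)\iota_{\N}(\N)]=[\iota_{\N}(\N)\iota_{\M}(\M)]$. Hence the $\sigma$-weakly closed space $\M\btp\N$ is stable under adjoints and products. It contains $\I$, so it is a von Neumann algebra.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Example 1}
Let $\HH,\GG$ be compact abelian groups, so that $\XX$ is a scalar bicharacter on $\whH\times\whG$. Suppose that $\alpha^{\M}(m)=\chi\otimes m$ and $\alpha^{\N}(n)=\kappa\otimes n$ for characters $\chi,\kappa$, and put $q=\XX(\chi,\kappa)$. Then $\iota_{\M}(m)\iota_{\N}(n)=q\,\iota_{\N}(n)\iota_{\M}(m)$. The corresponding elements of $\wt\M$ and $\wt\N$ are $u\,\iota_{\M}(m)_{[34]}$ and $v\,\iota_{\N}(n)_{[34]}$, where $u=\chi_{[1]}$ and $v=X_{12}\kappa_{[2]}X_{12}^*$ are unitaries in $\mc{B}$ with $uv=\ov{q}\,vu$. Lemma \ref{lem:commute} expresses the cancellation of $q$ and $\ov{q}$.

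\subsection{Example 2}
We show that Theorem \ref{thm:main} in turn implies Claim 2 of Section \ref{sec:podles}, so that every proof of the theorem also establishes that density statement. Let $\alpha\colon\GG\curvearrowright\N$ be an action, implemented on $\msf{H}$ (one can always replace $\N$ by $\alpha(\N)$ and use $\ww\otimes\I$). With $\N_0$ as in Claim 1, we have $\alpha(\N)\subseteq\Linf\vtp\N_0$.

Let $\GG\times\ZZ_2$ act on $\N\oplus\N$, where $\ZZ_2$ acts through the unitary $s$ which swaps the summands of $\msf{H}\oplus\msf{H}$. This action takes values in $\LL^\infty(\GG\times\ZZ_2)\vtp(\N_0\oplus\N_0)$, so it restricts to an action on $\N_1=\N\oplus\N_0$. Let $\HH=\ZZ_2$ act on $\M=\CC\I+\CC\sigma_x\subseteq\B(\CC^2)$ through $\sigma_z$, where $\sigma_x,\sigma_z$ are Pauli matrices. Use the non-trivial bicharacter linking the two copies of $\ZZ_2$. Then $\iota_{\M}(\sigma_x)=\sigma_x\otimes s$ and
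\[
\M\btp\N_1=\I\otimes\N_1+\sigma_x\otimes s\N_1.
\]
This space is an algebra only if $s\N_1s\subseteq\N_1$, that is, only if $\N_0=\N$.

\end{document}
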